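\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathbf n}
\newcommand{\Ob}{\overline\Omega}

\begin{document}
\title[Two coefficients from one solution]{Global stability for microwave imaging:\\ two coefficients from one solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in microwave imaging by ultrasound deformation, one illumination at one frequency suffices to recover both the permittivity and the permeability. For every smooth medium, in every dimension $n\ge2$, the two internal energies and the Cauchy data of a generic solution determine the two coefficients among all smooth media, with global H\"older stability of any exponent less than one. The solution may change sign and have critical points, and zero may be an eigenvalue.
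\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected open set with smooth boundary, and let $u$ be a real solution to
\begin{equation}\label{eq}
\dv(a\nabla u)+qu=0\quad\text{in }\Omega .
\end{equation}
We study the determination of the two coefficients $a,q>0$ from the internal energies $a|\nabla u|^2$ and $qu^2$. This is the problem of microwave imaging by elastic deformation, posed by Ammari, Capdeboscq, de Gournay, Rozanova-Pierrat and Triki \cite{ACGRT}. Here $a^{-1}$ is the permeability, and $q$ is the permittivity multiplied by the square of a fixed wavenumber.

The available reconstructions of the pair $(a,q)$ use several solutions, subject to pointwise independence conditions. The formulas of \cite{ACGRT} are of this kind, and so are those of Alberti \cite{Al13}, which involve three illuminations and finitely many frequencies. At a fixed frequency the required conditions hold for generic families of $2n+1$ solutions, by Alberti and Capdeboscq \cite{AC}; see \cite{Al22} for random families.

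The results for one solution concern one coefficient. When $a=1$, Triki \cite{T} proved uniqueness for $q$, and Alessandrini \cite{A14} obtained global H\"older stability from an arbitrary, possibly sign changing, solution; see also Choulli and Triki \cite{CT}. When $q=0$, Bal \cite{B} showed that the recovery of $a$ from $a|\nabla u|^2$ and the Cauchy data of $u$ is a hyperbolic problem, with $\nabla u$ as the direction of time. He obtained global results for special geometries and special illuminations, in the absence of critical points. For problems with boundary data, Alberti, Sanna and Santacesaria \cite{ASS} have recently shown that one random experiment identifies an unknown in a finite dimensional class.

The problem treated in \cite{A14,T} was put forward as a simplified model of the one in \cite{ACGRT}. Our purpose is to treat the original problem, still with one solution and one frequency. Solutions to \eqref{eq} oscillate, and their nodal surfaces, saddles and interior extrema persist under perturbations. The extrema are the main difficulty: each of them is a point where the time of the hyperbolic problem begins, and where no initial data are given.

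An example shows what can go wrong at such a point. In the plane let $e=4x_1^2+x_2^2$ and
\begin{align*}
u&=\exp(-x_1^2-x_2^2/2), & a&=u^{-2}, & q&=(e+3)u^{-2},\\
v&=\exp(-x_1^2/3+x_2^2/6), & b&=9v^{-2}, & p&=(e+3)v^{-2}.
\end{align*}
Both $(a,q,u)$ and $(b,p,v)$ satisfy \eqref{eq}, and
\[
a|\nabla u|^2=b|\nabla v|^2=e,\qquad qu^2=pv^2=e+3 .
\]
Yet the origin is a maximum of $u$ and a saddle of $v$. The energies near a critical point do not even reveal its type, so this ambiguity has to be removed by a global argument.

We now fix assumptions and notation. A \emph{medium} is a pair $(a,q)$ of positive functions in $C^\infty(\Ob)$. For a given medium, $\mathcal H$ is the Fr\'echet space of the solutions $u\in C^\infty(\Ob)$ to \eqref{eq}. A \emph{state} is a triple $s=(a,q,u)$ formed by a medium and one of its solutions, and its \emph{data} are
\[
\mathcal M(s)=\bigl(a|\nabla u|^2,\ qu^2,\ u|_{\partial\Omega},\ \partial_\nu u|_{\partial\Omega}\bigr).
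\]
We write $\|F\|_{m,K}$ for the supremum on $K$ of the derivatives of $F$ of order at most $m$, and we omit $K$ when it is the whole domain of $F$. Sets such as $\{u>c\}$ are subsets of $\Ob$. We call $u$ a \emph{Morse solution} if
\begin{itemize}
\item[(M1)] its critical points in $\Ob$ are interior and nondegenerate, and $u\ne0$ at each of them;
\item[(M2)] $0$ is a regular value of $u|_{\partial\Omega}$.
\end{itemize}
These conditions can be checked on the data, and they hold on an open dense subset of $\mathcal H$ (Lemma \ref{morse}). The a priori bounds on a competing state $(b,p,v)$ have the form
\begin{equation}\label{apriori}
\|\log b\|_m+\|\log p\|_m+\|v\|_m\le M_m .
\end{equation}

\begin{theorem}\label{main}
For every medium $(a,q)$ there is a residual set $\mathcal G\subset\mathcal H$ such that the following holds for each $u\in\mathcal G$.
\begin{itemize}
\item[(i)] No other state has the same data as $(a,q,u)$.
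\item[(ii)] Given $\eta\in(0,1)$ and positive numbers $M_0,M_1,\dots$, there exist $m_0$ and $C$ such that
\begin{equation}\label{stab}
\|a-b\|_0+\|q-p\|_0\le C\,\|\mathcal M(a,q,u)-\mathcal M(b,p,v)\|_0^{\eta}
\end{equation}
for every state $(b,p,v)$ which satisfies \eqref{apriori} for $m\le m_0$.
\end{itemize}
If $n=2$, then $\mathcal G$ contains all Morse solutions. In any dimension it contains all positive Morse solutions.
\end{theorem}

\begin{remark}
The two media need not be close to each other, and no spectral condition is imposed. If $0$ is not a Dirichlet eigenvalue, then $\mathcal G$ corresponds to a residual set of illuminations in $C^\infty(\partial\Omega)$. If the medium is known near $\partial\Omega$, the two energies alone determine it, because the proof of Lemma \ref{morse} then gives the Cauchy data up to a common sign.

In some respects the theorem is more restrictive than the one coefficient result of \cite{A14}. The coefficients are smooth, the normal derivative is among the data, and the solution is generic rather than arbitrary. Also, $m_0$ and $C$ depend on the state $(a,q,u)$ and come from a compactness argument. We do not know whether $\mathcal G$ contains all Morse solutions when $n\ge3$.
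\end{remark}

Section 2 reduces Theorem \ref{main} to a linear estimate, Theorem \ref{linear}, and a uniqueness result, Theorem \ref{unique}. The first is proved in Section 3. The second is proved in Section 4 for $n=2$, by counting critical points, and in Section 5 for $n\ge3$, by means of singular solutions.

\section{Proof of the main theorem}
We extend $a,q$ to smooth positive functions on $\R^n$ and put $L=\dv(a\nabla\,\cdot\,)+q$. We fix a ball $B\supset\Ob$ in which $0$ is not a Dirichlet eigenvalue of $L$. This is possible because the eigenvalues are strictly monotone in the radius.

\begin{lemma}\label{morse}
The Morse solutions are open and dense in $\mathcal H$. If $u$ is one of them and $\mathcal M(b,p,v)=\mathcal M(a,q,u)$, then $v$ is a Morse solution with the same critical points as $u$, and
\begin{equation}\label{W}
v=e^{-W}u,\qquad W=\tfrac12\log(p/q),\qquad W=|\nabla W|=0\ \text{ on }\partial\Omega .
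\end{equation}
\end{lemma}

\begin{proof}
Openness is clear. By Runge approximation in $B$ and compactness, there are $h_1,\dots,h_N\in\mathcal H$ such that the vectors $(h_i,\nabla h_i)$ span $\R^{1+n}$ at each point of $\Ob$, see \cite[Section 3]{AC}. Put $u_t=u+\sum t_ih_i$. By the parametric form of Sard's theorem, for almost every $t\in\R^N$ zero is a regular value of $\nabla u_t$ and of $(u_t,\nabla u_t)$ on $\Omega$, and of the restrictions of $\nabla u_t$ and $u_t$ to $\partial\Omega$. Such a $u_t$ is a Morse solution.

The assertion on $v$ follows from $a|\nabla u|^2=b|\nabla v|^2$, $qu^2=pv^2$ and $u=v$ on $\partial\Omega$. Next, $(e^Wv-u)(e^Wv+u)=0$. Since $(u,\nabla u)$ never vanishes, near any point one of the two factors has a nowhere dense zero set, and so the other is identically zero. By connectedness $e^Wv=\pm u$ with a single sign. The Cauchy data and (M2) give the rest of \eqref{W}.
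\end{proof}

On arbitrary smooth triples consider the polynomial map
\[
\Phi(a,q,u)=\bigl(\dv(a\nabla u)+qu,\ \mathcal M(a,q,u)\bigr).
\]
Its derivative $\Lambda_s$ at $s=(a,q,u)$ takes $\Xi=(\dot a,\dot q,w)$ to $(f_0,f_1,f_2,w|_{\partial\Omega},\partial_\nu w|_{\partial\Omega})$, where
\begin{equation}\label{f}
\begin{gathered}
f_0=\dv(a\nabla w+\dot a\nabla u)+qw+\dot qu,\\
f_1=\dot a|\nabla u|^2+2a\nabla u\cdot\nabla w,\qquad f_2=\dot qu^2+2quw .
\end{gathered}
\end{equation}

\begin{theorem}\label{linear}
Let $s=(a,q,u)$ be a state with $u$ a Morse solution, and let $c<c'$, $j\in\mathbb N$, $\delta\in(0,1)$. There exist $m$ and $C$ with the following properties. Let $\Xi=(\dot a,\dot q,w)$ be smooth with $\|\Xi\|_m\le1$, and put $V=-\dot q/(2q)$. If all five components of $\Lambda_s\Xi$ are bounded by $\eps$ at the points where $u>c$, then
\begin{equation}\label{locest}
\|\nabla V\|_{j,\{u\ge c'\}}+\|w-uV\|_{j,\{u\ge c'\}}\le C\eps^{1-\delta}.
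\end{equation}
If $\|\Lambda_s\Xi\|_0\le\eps$, then $\|\Xi\|_j\le C\eps^{1-\delta}$.
\end{theorem}

Changing the signs of $u$ and $w$ gives the analogue of \eqref{locest} on sublevel sets. The step from the linear to the nonlinear problem follows Stefanov and Uhlmann \cite{SU}; see \cite{MS} for its use in hybrid problems.

\begin{corollary}\label{local}
Let $s$ be as above and $\eta\in(0,1)$. There exist $m,r,C>0$ such that every state $s'$ with $\|s'-s\|_m\le r$ satisfies
\[
\|s'-s\|_3\le C\|\mathcal M(s')-\mathcal M(s)\|_0^\eta .
\]
\end{corollary}

\begin{proof}
We may assume $\eta>1/2$. Put $\Xi=s'-s$ and $\eps=\|\mathcal M(s')-\mathcal M(s)\|_0$. Then $\|\Lambda_s\Xi\|_0\le\eps+C\|\Xi\|_3^2$, so Theorem \ref{linear} gives $\|\Xi\|_3\le C\eps^\eta+C\|\Xi\|_3^{2\eta}$. The last term is absorbed if $m\ge3$ and $r$ is small.
\end{proof}

\begin{theorem}\label{unique}
Let $u\in\mathcal H$ be a Morse solution. No other state has the same data as $(a,q,u)$ in each of the following cases:
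\begin{itemize}
\item[(a)] $u$ has no interior local maximum, or no interior local minimum;
\item[(b)] $n=2$;
\item[(c)] $n\ge3$ and $u\notin\mathcal N$, where $\mathcal N\subset\mathcal H$ is a meagre set determined by the medium.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal G$ be the set of Morse solutions for which (i) holds. By Lemma \ref{morse} and Theorem \ref{unique} it is residual, and it contains all Morse solutions if $n=2$. At a nondegenerate minimum $qu=-a\Delta u<0$, so positive Morse solutions fall under case (a).

Let $u\in\mathcal G$ and $s=(a,q,u)$, and take $m,r$ from Corollary \ref{local}. We claim that there is $m_0$ such that $\|s'-s\|_m\le r$ whenever $s'$ satisfies \eqref{apriori} up to order $m_0$ and $\|\mathcal M(s')-\mathcal M(s)\|_0\le1/m_0$. Otherwise the Arzel\`a--Ascoli theorem and a diagonal argument produce a state $s'\ne s$ with the same data as $s$, against (i). Hence \eqref{stab} follows from Corollary \ref{local} when the error on the data is at most $1/m_0$. For larger errors it follows from the bound $M_0$.
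\end{proof}

\section{The weighted estimate for the linearized problem}
The first lemma replaces the missing initial data at an extremum. Its proof uses a weighted version of the Fischer inner product, for which see \cite{S}.

\begin{lemma}\label{fischer}
Let $A$ be a definite symmetric matrix, and let $P,H$ be real polynomials such that
\[
\dv(\nabla P+H\,Ax)=0,\qquad Ax\cdot(2\nabla P+H\,Ax)=0 .
\]
Then $H=0$ and $P$ is constant.
\end{lemma}

\begin{proof}
After a rotation, and possibly a change of sign of $A$ and $P$, we have $A=\operatorname{diag}(\mu_i)$ with $\mu_i>0$. Declare the monomials orthogonal, with $\|x^\alpha\|^2=\alpha!\,\mu^{-\alpha}$. The adjoint of $\partial_i$ is then the multiplication by $\mu_ix_i$. Pairing the first equation with $H$ and the second with $P$, we find
\[
\|H\,Ax\|^2=-\langle\nabla P,H\,Ax\rangle=2\|\nabla P\|^2 .
\]
If $\lambda$ is this common value, the Cauchy--Schwarz inequality gives $\lambda^2\le\lambda^2/2$. Thus $\lambda=0$.
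\end{proof}

The second lemma is the energy identity for the wave equation, with a multiplier which vanishes at the critical points. For a unit vector $\nn$ we write $R_\nn=I-2\,\nn\otimes\nn$.

\begin{lemma}\label{flux}
Let $u$ be a Morse solution. On a relatively open subset of $\Ob$ let $\nn$ be a unit vector field, smooth off the critical points of $u$, which forms an angle at most $\pi/8$ with $\nabla u$ and satisfies $|\nabla u||\nabla\nn|\le C$. For $V\in C^\infty(\Ob)$ the field
\[
\mathcal F=|\nabla u|\bigl[(R_\nn\nabla V\cdot\nabla V)\,\nn-2(\nn\cdot\nabla V)R_\nn\nabla V\bigr]
\]
is continuous with bounded derivatives, $|\mathcal F|\le C|\nabla V|^2$, and
\begin{gather}
\mathcal F\cdot\nabla u\ge\tfrac12|\nabla u|^2|\nabla V|^2,\label{F1}\\
-\dv\mathcal F=2|\nabla u|(\nn\cdot\nabla V)\dv(R_\nn\nabla V)+O(|\nabla V|^2).\label{F2}
\end{gather}
\end{lemma}

\begin{proof}
Write $\nabla V=V_\nn\nn+\nabla'V$ with $\nabla'V\perp\nn$. Then $\mathcal F=|\nabla u|(|\nabla V|^2\nn-2V_\nn\nabla'V)$, and \eqref{F1} follows from $\cos\frac\pi8-\sin\frac\pi8>\frac12$. In $\dv\mathcal F$ the terms containing $\nabla^2V$ cancel, except for the one displayed. The remaining terms are quadratic in $\nabla V$, with coefficients bounded by $C(|\nabla^2u|+|\nabla u||\nabla\nn|)$.
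\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
We may assume that $\eps>0$ is small. Let $F$ be obtained from $\Xi$ by a fixed linear differential operator with smooth coefficients. We call $F$ \emph{negligible} on a set $K$ if for all $j,\delta$ there are $m,C$ such that the hypotheses imply $\|F\|_{j,K}\le C\eps^{1-\delta}$.

We work at the scale $\rho=\eps^\beta$, where $\beta>0$ is arbitrarily small. In what follows $m$ and the multiplicative constants may depend on $\beta$ and $\delta$, whereas the exponents denoted by $\kappa$ depend only on $s$. If $B_\rho(y)\subset\Omega$ and $|x-y|\le C\rho$, Taylor's formula and the equivalence of norms on polynomials give
\[
|\nabla^jF(x)|\le C_l\bigl(\rho^{-j-n/2}\|F\|_{L^2(B_\rho(y))}+\rho^{l-j}\|F\|_l\bigr),\qquad l>j .
\]
Choosing first $\beta$ small and then $l$ large, we obtain the first of the following rules. The second comes from Taylor's formula of order at least $1/\beta$.
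\begin{itemize}
\item[(R1)] Suppose that, for all $\beta,\delta$, each point of $K$ lies within $C\rho$ of a ball of radius $\rho$ in $\Omega$ on which the $L^2$ norm of $F$ is at most $C\rho^{-\kappa}\eps^{1-\delta}$. Then $F$ is negligible on $K$. The same holds with radius $\sqrt\rho$ and distance $C\sqrt\rho$.
\item[(R2)] If $F$ is negligible on $K$, each derivative of $F$ is $O(\eps^{1-\delta})$ on the $\rho$-neighborhood of $K$.
\end{itemize}

\emph{Step 1. Reduction.} Let $c'>c$ be arbitrary, and put $w_0=w-uV$ and $g=\dot a/a+2V$. Then \eqref{f} becomes $f_2=2quw_0$ and
\begin{equation}\label{sys}
\begin{aligned}
u\dv(a\nabla V)+\dv(ag\nabla u)&=F_0:=f_0-Lw_0,\\
g|\nabla u|^2+2u\nabla u\cdot\nabla V&=F_1:=f_1/a-2\nabla u\cdot\nabla w_0 .
\end{aligned}
\end{equation}
By (R1), $f_0,f_1,f_2$ are negligible on $\{u\ge c'\}$. So is $w_0$, because every point lies within $C\rho$ of a ball of radius $\rho$ in $\Omega$ on which $|u|\ge\rho$. Hence $F_0$ and $F_1$ are negligible there. On $\partial\Omega\cap\{u\ge c'\}$, interpolation along the boundary gives $|w|+|\nabla w|\le C\eps^{1-\delta}$, and since $uV=w-w_0$,
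\begin{equation}\label{bdry}
|uV|+u^2|\nabla V|\le C\eps^{1-\delta}\quad\text{on }\partial\Omega\cap\{u\ge c'\}.
\end{equation}
Eliminating $g$ from \eqref{sys} we get, with $\nn=\nabla u/|\nabla u|$,
\begin{equation}\label{waveV}
u\dv(aR_\nn\nabla V)=2a\nabla u\cdot\nabla V+F_0-\dv\Bigl(aF_1\frac{\nabla u}{|\nabla u|^2}\Bigr).
\end{equation}

\emph{Step 2. The weighted inequality.} Let $Z$ be the union of the critical set and the nodal set of $u$, and let $Z_\rho$ be its $\rho$-neighborhood. Let $d(t)$ be the distance from $t$ to the finite set $u(Z)\cup\{0\}$. By (M1) and (M2),
\begin{equation}\label{loj}
d(u)+\rho^2\le C|u||\nabla u|^2\quad\text{outside }Z_\rho .
\end{equation}
Let $\mathcal F$ be as in Lemma \ref{flux}. By \eqref{F2}, \eqref{waveV} and \eqref{loj},
\begin{equation}\label{divF}
|\dv\mathcal F|\le C_0\frac{|\nabla V|^2}{|u|}+C\rho^{-4}\eps^{2-2\delta}\quad\text{on }\{u\ge c'\}\setminus Z_\rho ,
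\end{equation}
where $C_0$ depends only on $s$. On $Z_\rho$ we simply use $|\dv\mathcal F|\le C(|\nabla V|^2+|\nabla^2V|^2)$. For $\tau\ge c'$ define
\[
\phi(t)=(t-\tau)_+\exp\Bigl(N\int_0^t\frac{dt'}{d(t')+\rho^2}\Bigr).
\]
The divergence theorem for $\phi(u)\mathcal F$ and \eqref{F1} yield
\[
\frac12\int_\Omega\phi'(u)|\nabla u|^2|\nabla V|^2\le\int_\Omega\phi(u)|\dv\mathcal F|+C\int_{\partial\Omega}\phi(u)|\nabla V|^2 .
\]
By \eqref{loj}, $\phi'(u)|\nabla u|^2\ge C^{-1}N\phi(u)/|u|$ outside $Z_\rho$. We can therefore fix $N$, depending only on $s$, so that the first term of \eqref{divF} is absorbed. On the range of $u$ the exponential in $\phi$ lies between $\rho^\kappa$ and $\rho^{-\kappa}$. Using \eqref{bdry} on $\partial\Omega\setminus Z_\rho$, we conclude that
\begin{equation}\label{weighted}
\int_\Omega(u-\tau)_+|\nabla V|^2\le C\rho^{-\kappa}\Bigl(\eps^{2-2\delta}+\|\nabla V\|^2_{1,Z_\rho\cap\{u>\tau\}}\Bigr).
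\end{equation}

\emph{Step 3. Descent through the singular levels.} We show that $\nabla V$ is negligible on $Z\cap\{u>c\}$, by downward induction on the finitely many values $t\in u(Z)$ with $t>c$. Assume that it is negligible on $Z\cap\{u>t\}$. Let $C_1$ be a Lipschitz constant of $u$, and apply \eqref{weighted} with $c'=t$ and $\tau=t+C_1\rho$. The set $Z_\rho\cap\{u>\tau\}$ lies in the $\rho$-neighborhood of $Z\cap\{u>t\}$, so (R2) gives
\[
\|\nabla V\|_{L^2(\{u>t+2C_1\rho\})}\le C\rho^{-\kappa}\eps^{1-\delta}.
\]
Let $x_0\in Z\cap\{u=t\}$. If $x_0$ is a nodal point, or a critical point whose Hessian has a positive eigenvalue, then $\Omega\cap\{u>t+2C_1\rho\}$ contains a ball of radius $\sqrt\rho$ within $C\sqrt\rho$ of $x_0$. By (M2) this holds uniformly along the nodal set. Rule (R1) settles these points.

It remains to consider a local maximum $x_0$, which we take as the origin. Let $A=\nabla^2u(0)$, and recall that $u(0)\ne0$. Let $P_i$ and $H_i$ be the homogeneous Taylor terms of degree $i$ of $u(0)V$ and of $g$, with $H_{-1}=0$. For $i\ge1$ take the terms of degree $i-2$ in the first equation of \eqref{sys}, and those of degree $i$ in the second. They express
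\[
\dv(\nabla P_i+H_{i-2}Ax)\quad\text{and}\quad Ax\cdot(2\nabla P_i+H_{i-2}Ax)
\]
linearly through the Taylor coefficients of $F_0,F_1$ and the pairs $(P_l,H_{l-2})$ with $1\le l<i$. By Lemma \ref{fischer}, the displayed expressions define an injective linear map of $(P_i,H_{i-2})$ between finite dimensional spaces. Induction on $i$ shows that $\nabla V$ is negligible at $x_0$.

\emph{Step 4. Conclusion.} By Step 3 and (R2), the right-hand side of \eqref{weighted} is at most $C\rho^{-\kappa}\eps^{2-2\delta}$ for each fixed $\tau>c$. By (R1), $\nabla V$ is negligible on $\{u\ge c'\}$ for every $c'>c$, and \eqref{locest} follows.

If $\|\Lambda_s\Xi\|_0\le\eps$, take $c'<\min u$. Then $V$ is negligible on $\Ob$, by \eqref{bdry} at a boundary point where $u\ne0$. So is $g$, by the second equation of \eqref{sys} and (R1). Hence so is $\Xi=(a(g-2V),-2qV,uV+w_0)$.
\end{proof}

\section{Propagation of uniqueness and the planar case}
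In this section and the next, $u$ is a Morse solution and $(b,p,v)$ is a state with the same data as $(a,q,u)$. Let $W$ be as in \eqref{W}. On any open set where $u=v$ the energies give $(a,q)=(b,p)$. So it suffices to prove that $u=v$, or equivalently that $\nabla W=0$.

Where $\nabla u$ and $\nabla v$ are nonzero and do not point in opposite directions, let $\nn$ be the unit vector which bisects their angle. We have $R_\nn(\sqrt a\,\nabla u)=-\sqrt b\,\nabla v$ and $\sqrt q\,u=\sqrt p\,v$. Subtracting the equations for $u$ and $v$ therefore gives
\begin{equation}\label{wavew}
\dv\bigl(\sqrt{ab}\,R_\nn\nabla(u-v)\bigr)-\sqrt{qp}\,(u-v)=0 .
\end{equation}
Moreover $\dv(au\nabla u)=a|\nabla u|^2-qu^2=\dv(bv\nabla v)$, which can be written as
\begin{equation}\label{waveW}
\dv\bigl(\sqrt{ab}\,uv\,R_\nn\nabla W\bigr)=0 .
\end{equation}

\begin{lemma}\label{prop}
Let $\Gamma$ be a compact and relatively open subset of a level set $\{u=t\}$. Suppose that $\nabla W$ vanishes on $\Gamma$, and vanishes to infinite order at the critical points in $\Gamma$. Then $\nabla W=0$ in a neighborhood of $\Gamma$ in $\Ob$.
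\end{lemma}

\begin{proof}
For small $\sigma$, $\Gamma$ has a neighborhood $D$ which is open and closed in $\{|u-t|<\sigma\}$, meets $\{u=t\}$ only in $\Gamma$, and shrinks to $\Gamma$ as $\sigma\to0$. We have $\nabla v=e^{-W}(\nabla u-u\nabla W)$, and $|\nabla W|/|\nabla u|$ tends to zero at $\Gamma$. Hence, for small $\sigma$, the bisector $\nn$ satisfies the hypotheses of Lemma \ref{flux} in $D$, and $\nabla u=|\nabla u|\nn+O(|u|)$. We also require that all the critical points in $D$ lie on $\Gamma$, and that $\sigma<|t|$ if $t\ne0$.

Since we may change the signs of $u$ and $v$, it is enough to consider $D^-=D\cap\{u<t\}$. There \eqref{waveW} gives
\[
\dv(R_\nn\nabla W)=\frac2u|\nabla u|\,\nn\cdot\nabla W+O(|\nabla W|).
\]
For the field $\mathcal F$ associated with $W$ we obtain
\[
-\dv\mathcal F=\frac4u|\nabla u|^2(\nn\cdot\nabla W)^2+O(|\nabla W|^2)\le C|\nabla W|^2 ,
\]
because $1/u$ is bounded if $t\neq0$ and negative if $t=0$. Let $\phi=(u-t+\sigma)(t-u+\rho^2)^{-N}$ with $\rho$ small. The field $\phi\mathcal F$ vanishes on the whole boundary of $D^-$, so by \eqref{F1}
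\[
\frac N2\int_{D^-}\frac{|\nabla u|^2}{t-u+\rho^2}\,\phi|\nabla W|^2\le C\int_{D^-}\phi|\nabla W|^2 .
\]
The quotient on the left is bounded below, uniformly in $\rho$, outside the balls $B_\rho(x_i)$ centered at the critical points in $\Gamma$. For a fixed large $N$ it follows that
\[
\int_{D^-}\phi|\nabla W|^2\le C\rho^{-2N}\sum_i\int_{B_\rho(x_i)}|\nabla W|^2 .
\]
The right-hand side tends to zero with $\rho$.
\end{proof}

\begin{lemma}\label{ext}
If an interior point is a local extremum of both $u$ and $v$, then $\nabla W$ vanishes there to infinite order.
\end{lemma}

\begin{proof}
Take the point as the origin, and let $A_1,A_2$ be the Hessians of $\log|u|$ and $\log|v|$ there. The data and the equations give, at the origin,
\[
au^2A_1^2=bv^2A_2^2,\qquad au^2\tr A_1=-qu^2=bv^2\tr A_2 .
\]
Both matrices are definite, hence negative definite. The first relation then gives $A_2=\lambda A_1$ with $\lambda>0$ and $\lambda^2=au^2/(bv^2)$, and the second gives $\lambda^2=\lambda$. Therefore $\nabla W=O(|x|^2)$, and $g=(a/b)e^{2W}-1$ vanishes at the origin.

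The identities $\dv(au\nabla u-bv\nabla v)=0$ and $a|\nabla u|^2=b|\nabla v|^2$ read
\[
\dv\Bigl(\frac{au}{1+g}(u\nabla W+g\nabla u)\Bigr)=0,\qquad \nabla u\cdot(2u\nabla W+g\nabla u)=u^2|\nabla W|^2 .
\]
Suppose that $\nabla W=O(|x|^{i-1})$ and $g=O(|x|^{i-2})$ for some $i\ge3$. Since $2i-2>i$, the Taylor terms of degree $i$ of $u(0)W$ and of degree $i-2$ of $g$ satisfy the equations of Lemma \ref{fischer} with $A=\nabla^2u(0)$. So they vanish, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique} (a)]
We may assume that $u$ has no interior local maximum. If $\nabla W\not\equiv0$, let $t$ be the maximum of $u$ on $\supp\nabla W$. Every point of $\Gamma=\{u=t\}$ belongs to $\partial\Omega$ or to the closure of $\{u>t\}$. Hence Lemma \ref{prop} applies, and it contradicts the choice of $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique} (b)]
Call a critical point \emph{switched} if it is an extremum of one of $u,v$ and a saddle of the other. Let $k_e$ and $k_s$ be the numbers of switched extrema and of switched saddles of $u$. Since $\nabla u=\nabla v\ne0$ on $\partial\Omega$, the two gradients have the same total index, and therefore
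\begin{equation}\label{index}
k_e=k_s .
\end{equation}

Extend $u$ to a Morse function on the sphere $S^2\supset\Ob$, and extend $W$ by zero, as a $C^1$ function. Consider the Reeb graph of $u$. Its vertices are the components of level sets which contain critical points. Its edges are the open annuli, foliated by level circles, which remain when these components are removed. It is a finite tree, because every circle separates $S^2$.

Call an edge \emph{good} if $\nabla W\equiv0$ on it, and \emph{bad} otherwise. By Lemma \ref{prop} and connectedness, an edge is good as soon as $\nabla W$ vanishes on one of its circles. Let $\deg\Gamma$ be the number of bad edges at the vertex $\Gamma$. Suppose that there is a bad edge. As the bad edges form a forest,
\begin{equation}\label{forest}
\sum_{\deg\Gamma>0}(2-\deg\Gamma)\ge2 .
\end{equation}
If $\Gamma$ is an extremum and $\deg\Gamma>0$, then $\deg\Gamma=1$, the point lies in $\Omega$, and it is switched by Lemmas \ref{ext} and \ref{prop}. Such vertices contribute at most $k_e$ to \eqref{forest}.

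Let now $\Gamma$ be a vertex containing saddles, exactly $j$ of which are switched. If all the edges above $\Gamma$ are good, or all those below are good, then Lemma \ref{prop} applies to $\Gamma\cap\Ob$ and gives $\deg\Gamma=0$. In particular $\deg\Gamma\ne1$, so the contribution of $\Gamma$ is never positive. We claim that
\begin{equation}\label{degree}
\deg\Gamma\ge j+2\quad\text{if }j\ge1 .
\end{equation}
Each component of $S^2\setminus\Gamma$ is a disc and contains exactly one of the edges at $\Gamma$. Let $l$ be the number of discs having a corner at a switched saddle of $\Gamma$. Their edges are bad, since otherwise $\nabla^2W=0$ at that saddle, and then $\nabla^2v=e^{-W}\nabla^2u$ there. Choose a point in each of these discs and join it, by disjoint arcs in the disc, to each of its corners at a switched saddle. We get a bipartite graph on $S^2$ with $j+l$ vertices and $4j$ edges. Consecutive corners at a saddle belong to different discs, as $u$ is above the level of $\Gamma$ in one and below it in the other. So every face of this graph has at least four sides, and there are at most $2j$ faces. Euler's inequality gives $(j+l)-4j+2j\ge2$, which proves \eqref{degree}.

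The sum in \eqref{forest} is thus at most $k_e-k_s$, against \eqref{index}. Hence all edges are good and $\nabla W=0$.
\end{proof}

\begin{remark}
Let $\Omega\subset\R^2$ be simply connected, and let $u,v$ be positive in $\Omega$ and zero on $\partial\Omega$, with equal energies. Assume that the critical points of $u$ are nondegenerate. Then \eqref{index} holds by Hopf's lemma, and the proofs of Lemmas \ref{prop} and \ref{ext} apply in the interior. Collapse $\partial\Omega$ to a point of $S^2$. This vertex adds at most $1$ to \eqref{forest}, so the contradiction persists and $W$ is constant. Thus the energies of such a fundamental mode determine $(a,q)$ up to a common constant factor, with no knowledge of $\partial_\nu u$.
\end{remark}

\section{Generic uniqueness by singular solutions}
In higher dimensions we show that a second state with the same data cannot persist under all small changes of the illumination. We use the method of singular solutions of Isakov \cite{I} and Alessandrini \cite{A90}. We also use the following propagation of smallness, see \cite[Section 5]{ARRV}. Let $U'\Subset U''\subset B$ be connected open sets and let $B_0\subset U'$ be a ball. Then there exist $\theta\in(0,1)$ and $C$ such that
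\begin{equation}\label{small}
\sup_{U'}|\Psi|\le C\bigl(\sup_{B_0}|\Psi|\bigr)^\theta\bigl(\sup_{U''}|\Psi|\bigr)^{1-\theta}\quad\text{whenever }L\Psi=0\text{ in }U''.
\end{equation}
Its role in Step 4 below is dual to that of quantitative Runge approximation, as developed by R\"uland and Salo \cite{RS}.

Let $G$ be the Green function of $-L$ in $B$, and let $E_n$ be the fundamental solution of $-\Delta$ in $\R^n$. In the interior, $G$ is the kernel of a classical pseudodifferential operator with principal symbol $1/(a|\xi|^2)$. Hence, if $n\ge3$ and $0\in\Omega$,
\begin{equation}\label{green}
\partial_x^\alpha\partial_{y_1}G(x,0)=-a(0)^{-1}\partial^\alpha\partial_1E_n(x)+O(|x|^{2-n-|\alpha|}),\qquad x\in\Ob\setminus\{0\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{unique} (c)]
\emph{Step 1. The exceptional set.} Let $\mathcal P$ be the set of pairs $(u',s')$ such that $u'\in\mathcal H$ and $s'$ is a state with $\mathcal M(s')=\mathcal M(a,q,u')$. In the $C^\infty$ topology it has a countable base $\{O_i\}$. Let $X_i$ be the closure of the projection of $O_i$ on $\mathcal H$. The set $\mathcal N=\bigcup_i\partial X_i$ is meagre.

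Let $u\notin\mathcal N$, and put $s_0=(a,q,u)$ and $s=(b,p,v)$. If $(u,s)\in O_i$, then $u$ is an interior point of $X_i$. This gives the following property.
\begin{itemize}
\item[(P)] For every $C^\infty$ neighborhood of $s$, the functions $h\in\mathcal H$ such that some state $s_h$ in that neighborhood has the same data as $(a,q,u+h)$ are dense in a neighborhood of $0$ in $\mathcal H$.
\end{itemize}

Let $S\subset\Ob$ be the closure of $\{s\ne s_0\}$, and let $\mathcal O$ be the component of $B\setminus S$ which reaches $\partial B$. A \emph{box} is an open set $Q\Subset\Omega$ which is the product of a ball and an interval in smooth coordinates near $\overline Q$, the last coordinate being $v$. The main point is the following.

\smallskip
\emph{Claim.} If a slice $\Sigma=Q\cap\{v=c\}$ of a box, with $c\ne0$, meets $\mathcal O$, then $u=v$ on $\Sigma$.
\smallskip

Since $u=v$ on $\Sigma\cap\mathcal O$, it suffices to show that the tangential gradient of $u$ vanishes at each point of $\Sigma$. Take such a point as the origin, with $\nabla v(0)$ in the direction $e_n$ and $\nabla u(0)$ in the span of $e_1$ and $e_n$. In Steps 2--5 we prove that $\partial_1u(0)=0$.

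\emph{Step 2. Test waves.} Let $\nn=\nabla v/|\nabla v|$ and $\square=\dv(bR_\nn\nabla\,\cdot\,)-p$. This is a formally self-adjoint wave operator in $Q$, the slices are spacelike for it, and $\square v=0$. Choose $\psi\in C_c^\infty(\R^{n-1})$, supported in a closed ball which does not contain the origin, such that
\begin{equation}\label{psi}
\int\psi=0,\qquad\int\psi\,\partial_1^2E_{n-1}\ne0 .
\end{equation}
This is possible because $n-1\ge2$. Near the origin $\Sigma$ is a graph over the variables $x'=(x_1,\dots,x_{n-1})$. For small $r$ let $z_r$ solve $\square z_r=0$, with Cauchy data on $\Sigma$ supported near the origin and given by
\[
z_r=0,\qquad b\,\partial_\nn z_r\,dS=\psi(x'/r)\,dx' .
\]
By finite speed of propagation there is $\sigma\in(0,|c|/4)$, independent of $r$, such that $z_r$ is defined in $Q\cap\{|v-c|\le3\sigma\}$ and has compact support there. Let $\zeta_r=\chi(v)z_r\in C_c^\infty(Q)$, where $\chi(t)=1$ for $|t-c|\le2\sigma$ and $\chi(t)=0$ for $|t-c|\ge3\sigma$. The energy of $z_r$ on each slice is $O(r^{n-1})$, and $z_r=0$ on $\Sigma$. Writing $\omega=r^{(n-1)/2}$, we deduce that
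\begin{equation}\label{energy}
\|\zeta_r\|_{L^2}+\|\square\zeta_r\|_{L^2}\le C\omega,\qquad\|\zeta_r\|_{L^2(|x|<t)}\le C\omega\,t^{3/2}.
\end{equation}
The function $\square\zeta_r$ is supported in the two sets $Q^\pm=Q\cap\{2\sigma\le\pm(v-c)\le3\sigma\}$. Green's formula on either side of $\Sigma$, together with $\square v=0$ and $\int\psi=0$, gives
\begin{equation}\label{orth}
\int_{Q^\pm}v\,\square\zeta_r=0 .
\end{equation}

\emph{Step 3. An inequality on $\mathcal H$.} Put $Th=(\Lambda_{s_0}-\Lambda_s)(0,0,h)$. It vanishes outside $S$, and its boundary components are zero. By \eqref{f}, applied at the state $s$, the last component $w$ of any $\Xi$ satisfies
\begin{equation}\label{elim}
\square w=f_0-\dv\Bigl(f_1\frac{\nabla v}{|\nabla v|^2}\Bigr)-\frac{f_2}{v}\quad\text{on }\supp\zeta_r ,
\end{equation}
where $f_0,f_1,f_2$ are the interior components of $\Lambda_s\Xi$. If we insert those of $Th$ instead, the right-hand side becomes
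\[
\mathcal Dh=\dv((a-b)\nabla h)-2\dv\Bigl((Y\cdot\nabla h)\frac{\nabla v}{|\nabla v|^2}\Bigr)+\Bigl(q+p-\frac{2qu}{v}\Bigr)h ,
\]
with $Y=a\nabla u-b\nabla v$. The coefficients of $\mathcal D$ vanish outside $S$. Define
\[
I_r(h)=\int\zeta_r\,\mathcal Dh,\qquad K=S\cap\{|v-c|\ge\sigma\}.
\]

Fix $\delta\in(0,1)$. By Lemma \ref{morse}, Theorem \ref{linear} and Corollary \ref{local} hold at $s$. Use (P) with a small $C^m$ ball about $s$, where $m$ is large enough for both results. For a large $k$ we obtain a dense set of $h$, in a small $C^k$ ball of $\mathcal H$, for which
\[
\Xi=s_h-s-(0,0,h)\quad\text{satisfies}\quad\|\Xi\|_m\le1,\qquad\|s_h-s\|_3\le C\|h\|_k^{7/8}.
\]
Expanding the identity $\Phi(s_h)-\Phi(s)=\Phi(a,q,u+h)-\Phi(s_0)$, we find
\begin{equation}\label{rem}
\|\Lambda_s\Xi-Th\|_1\le C\|h\|_k^{7/4}.
\end{equation}
Thus $|\Lambda_s\Xi|\le C\gamma$ where $|v-c|>\sigma$, with $\gamma=\|h\|_{2,K}+\|h\|_k^{7/4}$. We now apply \eqref{locest} from above and from below. It yields constants $c_\pm$ such that $|w-c_\pm v|\le C\gamma^{1-\delta}$ on $Q^\pm$. By \eqref{energy} and \eqref{orth},
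\[
\Bigl|\int\zeta_r\,\square w\Bigr|=\Bigl|\int w\,\square\zeta_r\Bigr|\le C\omega\gamma^{1-\delta}.
\]
With \eqref{elim} and \eqref{rem} this gives
\[
|I_r(h)|\le C\omega\gamma^{1-\delta}\le C\omega\|h\|_k^{-7\delta/4}\bigl(\|h\|_{2,K}+\|h\|_k^{7/4}\bigr).
\]
By continuity this holds for all nonzero $h$ in the small ball. Applying it to $\eps^{4/3}h/\|h\|_k$, we obtain
\begin{equation}\label{key}
|I_r(h)|\le C\omega\,\eps^{-3\delta}\bigl(\|h\|_{2,K}+\eps\|h\|_k\bigr)\quad\text{for all }h\in\mathcal H,\ 0<\eps\le\eps_0 .
\end{equation}
Here $C$, $k$ and $\eps_0$ depend on $\delta$ but not on $r$.

\emph{Step 4. Bringing a singularity to the origin.} The function $\Psi(y)=I_r(G(\cdot,y))$ solves $L\Psi=0$ in $B\setminus(S\cap\supp\zeta_r)$. We show that
\begin{equation}\label{bound}
|\nabla\Psi(0)|\le C\omega ,
\end{equation}
with $C$ independent of $r$.

The open set $U=\mathcal O\cup(Q\cap\{|v-c|<\sigma\})$ is connected and does not meet $K$. Fix a ball $B_0\Subset\mathcal O\setminus\Ob$, and a path in $\mathcal O$ from $B_0$ to a point $y^*\ne0$ of $\Sigma\cap\mathcal O$. Fix also a closed disc $\Sigma'\subset\Sigma$ with $0$ and $y^*$ in its interior. Take connected open sets $U'\Subset U''\Subset U$ such that $U'$ contains $B_0$, the path and $\Sigma'$. Let $\theta$ be the exponent in \eqref{small}, and choose $\delta<\theta/3$.

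By \eqref{key} and the Hahn--Banach theorem, there are distributions $\mu_\eps$, which are sums of derivatives of order at most $2$ of measures on $K$, such that
\[
|\mu_\eps(\varphi)|\le C\omega\eps^{-3\delta}\|\varphi\|_{2,K},\qquad|I_r(h)-\mu_\eps(h)|\le C\omega\eps^{1-3\delta}\|h\|_k
\]
for all smooth $\varphi$ and all $h\in\mathcal H$. The functions $\Psi_\eps(y)=\mu_\eps(G(\cdot,y))$ solve $L\Psi_\eps=0$ in $U$. Since $G(\cdot,y)\in\mathcal H$ for $y\in B_0$,
\[
|\Psi_\eps|\le C\omega\eps^{-3\delta}\ \text{ on }U'',\qquad|\Psi_\eps-\Psi|\le C\omega\eps^{1-3\delta}\ \text{ on }B_0 .
\]
By \eqref{small}, $|\Psi_\eps-\Psi_{\eps/2}|\le C\omega\eps^{\theta-3\delta}$ on $U'$. So along $\eps=2^{-i}\eps_0$ these functions converge on $U'$ to a solution $\widetilde\Psi$, with $|\widetilde\Psi|\le C\omega$ and $\widetilde\Psi=\Psi$ on $B_0$.

For small $r$ the set $\Sigma\cap\supp\zeta_r$ lies in a small closed disc inside $\Sigma'$ which contains neither $0$ nor $y^*$. As $\dim\Sigma\ge2$, this disc does not disconnect $\Sigma'$. Hence $B_0$ and $0$ lie in the same component of $U'\setminus(S\cap\supp\zeta_r)$. By unique continuation $\Psi=\widetilde\Psi$ near $0$, and \eqref{bound} follows from interior estimates for $\widetilde\Psi$.

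\emph{Step 5. The limit $r\to0$.} Let $h=\partial_{y_1}G(\cdot,0)$ and $\tilde\zeta_r(x)=r^{-1}\zeta_r(rx)$, so that
\begin{equation}\label{scaled}
\partial_1\Psi(0)=\int\tilde\zeta_r(x)\,r^{n+1}(\mathcal Dh)(rx)\,dx .
\end{equation}
Since $E_n$ is harmonic off the origin, \eqref{green} gives
\[
\mathcal Dh(x)=\frac{2}{a(0)|\nabla v(0)|}\,(Y(0)\cdot\nabla)\,\partial_n\partial_1E_n(x)+O(|x|^{-n}),
\]
where $Y(0)=a(0)\partial_1u(0)e_1+Y_n(0)e_n$. The functions $\tilde\zeta_r$ vanish in a fixed neighborhood of the origin. By continuous dependence in the Cauchy problem, they converge locally uniformly to the solution $\zeta$ of
\[
\partial_n^2\zeta=\Delta_{x'}\zeta,\qquad\zeta(x',0)=0,\qquad\partial_n\zeta(x',0)=\psi(x')/b(0).
\]
By \eqref{energy}, $\|\tilde\zeta_r\|_{L^2(|x|<t)}\le Ct^{3/2}$. So the shell $t<|x|<2t$ contributes at most $Ct^{(1-n)/2}$ to \eqref{scaled}, uniformly in $r$, and we may pass to the limit.

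The term with $Y_n(0)$ drops out, because $\zeta$ is odd in $x_n$. The Fourier transforms in $x'$ of $\zeta$ and of $\partial_n\partial_1^2E_n$ are
\[
\frac{\hat\psi(\xi)\sin(x_n|\xi|)}{b(0)|\xi|}\qquad\text{and}\qquad\tfrac12\,\xi_1^2\operatorname{sgn}(x_n)\,e^{-|x_n||\xi|},
\]
and $\int_\R\sin(|t||\xi|)e^{-|t||\xi|}dt=1/|\xi|$. Parseval's formula then gives
\begin{align*}
\lim_{r\to0}\partial_1\Psi(0)&=\frac{\partial_1u(0)}{b(0)|\nabla v(0)|}\int\hat\psi(\xi)\frac{\xi_1^2}{|\xi|^2}\frac{d\xi}{(2\pi)^{n-1}}\\
&=-\frac{\partial_1u(0)}{b(0)|\nabla v(0)|}\int\psi\,\partial_1^2E_{n-1}.
\end{align*}
By \eqref{bound} this limit is zero. By \eqref{psi}, $\partial_1u(0)=0$, and the Claim is proved.

\emph{Step 6. Conclusion.} Suppose that $x_*\in\Omega\cap\partial\mathcal O$ is not a critical point. Then $x_*\in S$, and $\nabla u(x_*)=\nabla v(x_*)$ by continuity. In a small box about $x_*$, equation \eqref{wavew} is a wave equation with smooth coefficients, for which the slices are spacelike. The values $c\ne0$ whose slices meet $\mathcal O$ form an open set which accumulates at $v(x_*)$. By the Claim, $u-v$ therefore has zero Cauchy data on slices arbitrarily close to $x_*$. A neighborhood of $x_*$ lies in the domain of dependence of one of them. Thus $s=s_0$ near $x_*$, which contradicts $x_*\in S$.

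Removing the finitely many critical points does not disconnect $\Omega$. So either $s=s_0$ everywhere, or $\mathcal O\cap\Omega=\emptyset$. To exclude the latter, take a maximum point of $u$ on the boundary of the unbounded component of $\R^n\setminus\Ob$. There $\nabla u=\nabla v$ is nonzero and normal to $\partial\Omega$, so $\partial\Omega$ is spacelike for \eqref{wavew}. Since the Cauchy data agree, $u=v$ near this point, and $\mathcal O$ meets $\Omega$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al13} G. S. Alberti, \emph{On multiple frequency power density measurements}, Inverse Problems 29 (2013), 115007.
\bibitem{Al22} G. S. Alberti, \emph{Non-zero constraints in elliptic PDE with random boundary values and applications to hybrid inverse problems}, Inverse Problems 38 (2022), 124005.
\bibitem{AC} G. S. Alberti and Y. Capdeboscq, \emph{Combining the Runge approximation and the Whitney embedding theorem in hybrid imaging}, Int. Math. Res. Not. (2022), no. 6, 4387--4406.
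\bibitem{ASS} G. S. Alberti, S. Sanna and M. Santacesaria, \emph{Inverse problems with a single random experiment}, arXiv:2612.13517.
\bibitem{A90} G. Alessandrini, \emph{Singular solutions of elliptic equations and the determination of conductivity by boundary measurements}, J. Differential Equations 84 (1990), 252--272.
\bibitem{A14} G. Alessandrini, \emph{Global stability for a coupled physics inverse problem}, Inverse Problems 30 (2014), 075008.
\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset and S. Vessella, \emph{The stability for the Cauchy problem for elliptic equations}, Inverse Problems 25 (2009), 123004.
\bibitem{ACGRT} H. Ammari, Y. Capdeboscq, F. de Gournay, A. Rozanova-Pierrat and F. Triki, \emph{Microwave imaging by elastic deformation}, SIAM J. Appl. Math. 71 (2011), 2112--2130.
\bibitem{B} G. Bal, \emph{Cauchy problem for ultrasound-modulated EIT}, Anal. PDE 6 (2013), 751--775.
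\bibitem{CT} M. Choulli and F. Triki, \emph{H\"older stability for an inverse medium problem with internal data}, arXiv:1712.04636.
\bibitem{I} V. Isakov, \emph{On uniqueness of recovery of a discontinuous conductivity coefficient}, Comm. Pure Appl. Math. 41 (1988), 865--877.
\bibitem{MS} C. Montalto and P. Stefanov, \emph{Stability of coupled-physics inverse problems with internal measurements}, arXiv:1306.1978.
\bibitem{RS} A. R\"uland and M. Salo, \emph{Quantitative Runge approximation and inverse problems}, Int. Math. Res. Not. (2019), no. 20, 6216--6234.
\bibitem{S} H. S. Shapiro, \emph{An algebraic theorem of E. Fischer, and the holomorphic Goursat problem}, Bull. London Math. Soc. 21 (1989), 513--537.
\bibitem{SU} P. Stefanov and G. Uhlmann, \emph{Linearizing non-linear inverse problems and an application to inverse backscattering}, J. Funct. Anal. 256 (2009), 2842--2866.
\bibitem{T} F. Triki, \emph{Uniqueness and stability for the inverse medium problem with internal data}, Inverse Problems 26 (2010), 095014.
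\end{thebibliography}

\end{document}
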